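\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title{On the Extension Problem for Density Matrices\\ of Three Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen, Lebowitz and Lieb asked when two density matrices $\rho_{12}$ and
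$\rho_{23}$ that agree on system $2$ are partial traces of one density matrix
$\rho_{123}$. We give necessary and sufficient conditions, in closed form, for
two classes of three-qubit pairs. The first class consists of all pairs with
maximally mixed one-qubit marginals; equivalently, we decide the compatibility
of any two unital qubit channels. Here the criterion is an inequality between
arcsines, and the existence of a positive definite extension is decided by the
zeros of one explicit quartic polynomial. In the second class $\rho_{12}$ is
any positive definite density matrix and the third system is a classical bit.
The general three-qubit problem remains open.
\end{abstract}

\medskip
\leftline{\footnotesize{\qquad Mathematics subject classification numbers:
81P45, 15A83, 52A20}}
\leftline{\footnotesize{\qquad Key Words: Density matrix, Partial trace,
Compatible channels}}

\section{Introduction}

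Deciding whether two overlapping density matrices are parts of a single one is
a semidefinite program, so a given instance can be treated numerically. Very
little is known about conditions that can be read off from the two matrices.
We describe the question and our answer first, and compare with earlier work at
the end of this section.

Density matrices $\rho_{12}$ on $\cH_1\otimes\cH_2$ and $\rho_{23}$ on
$\cH_2\otimes\cH_3$ are called {\em compatible} if
$\Tr_1\rho_{12}=\Tr_3\rho_{23}=:\rho_2$. Carlen, Lebowitz and Lieb \cite{CLL}
raised the following question.

\medskip
{\em Which compatible pairs have a common extension, that is, a density matrix
$\rho_{123}$ with $\Tr_3\rho_{123}=\rho_{12}$ and $\Tr_1\rho_{123}=\rho_{23}$?}

\medskip
Classically every compatible pair has one, obtained by conditioning. In the
quantum case, \cite{CLL} gives the necessary entropy condition
$S_{12}+S_{23}\geq S_1+S_3$ and some sufficient conditions. It also shows that
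there are separable pairs on $\C^2\otimes\C^2\otimes\C^2$ that satisfy the
entropy condition and have no extension. We work in this three-qubit setting.

Let $\sigma_i^{(k)}$, $i=1,2,3$, be the Pauli matrices on $\cH_k$. For a real
$3\times3$ matrix $A$ put
$[A]_{kl}=-\sum_{i,j}A_{ij}\sigma_i^{(k)}\sigma_j^{(l)}$. The pairs whose
one-qubit marginals are all maximally mixed are those of the form
\begin{equation}\label{pair}
\rho_{12}=\tfrac14\bigl(1+[A]_{12}\bigr)\ ,\qquad
\rho_{23}=\tfrac14\bigl(1+[B]_{32}\bigr)\ .
\end{equation}
They depend on $18$ real parameters. Throughout, numbers are identified with
multiples of the identity, and
\begin{equation}\label{data}
M=A^TA\ ,\quad a=\det A\ ,\quad N=B^TB\ ,\quad b=\det B\ ,\quad
r_\pm(A)=\frac{1-\tr M}{2}\pm8\sqrt{\det\rho_{12}}\ .
\end{equation}
The numbers $r_\pm(B)$ are defined in the same way. A real $3\times3$ matrix can
be written as $R\diag(t_1,t_2,t_3)R'$ with $R,R'\in SO(3)$ and
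$t_1\geq t_2\geq|t_3|$. We call the $t_i$ its {\em signed singular values}.

Our main result, Theorem~\ref{main}, answers the question for every pair
\eqref{pair}. There is no extension if $r_+(A)$ and $r_+(B)$ are both negative.
Otherwise, label the systems so that $r_+(A)\geq0$, and let
$\epsilon_1,\epsilon_2,\epsilon_3$ be the signed singular values of
$B(M+p)^{-1/2}$. Then an extension exists if and only if, for all $p>r_+(A)$,
\begin{equation}\label{crit}
\epsilon_1\leq1\qquad{\rm and}\qquad
\arcsin\epsilon_1+\arcsin\epsilon_2-\arcsin\epsilon_3\ \leq\
\arcsin\frac{a+p}{\sqrt{\det(M+p)}}\ .
\end{equation}
Corollary~\ref{quartic} turns this into a statement about the zeros of one
quartic polynomial.

Theorem~\ref{bit} gives a second closed criterion. There $\rho_{12}$ is any
positive definite two-qubit density matrix, with no condition on its marginals,
and $\rho_{23}$ is any compatible density matrix that is classical on $\cH_3$.
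The counterexamples of \cite{CLL} lie in the closure of this class. We do not
solve the problem for general three-qubit pairs, or in higher dimensions.

\subsection{Earlier work on overlapping marginals}

If $\rho_2$ is invertible, conjugation by $(2\rho_2)^{-1/2}$ on $\cH_2$ reduces
the problem to the case $\rho_2=\frac12$. The two density matrices are then the
Choi matrices of two channels, and they have a common extension exactly when the
channels are marginals of one channel \cite{HKMU}. (Such channels are called
compatible, which is a stronger use of the word than ours.) The pairs
\eqref{pair} correspond to pairs of unital qubit channels.

Closed criteria are known in the following cases. For two {\em identical}
two-qubit marginals, Chen, Ji, Kribs, L\"utkenhaus and Zeng \cite{CJKLZ} proved
that an extension exists if and only if
$\Tr\rho_1^2\geq\Tr\rho_{12}^2-4\sqrt{\det\rho_{12}}$; the Bell-diagonal case is
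in \cite{MRDL}. For \eqref{pair} this is the case $A=B$, and their condition is
$r_+(A)\geq0$. The case in which $A$ and $B$ are multiples of the identity
belongs to the theory of cloning \cite{C,JV}. Two binary qubit measurements,
for which both outer systems are classical, were treated in \cite{Bu,SRH,BS,YLLO}.
Heinosaari, Reitzner, Ryb\'ar and Ziman \cite{HRRZ} treated a unital channel
together with an unbiased binary measurement, which is \eqref{pair} with $B$ of
rank one. Theorem~\ref{main} removes the restriction on the rank of $B$, and
Theorem~\ref{bit} removes both unitality and unbiasedness.

When $A$ and $B$ are both diagonal, Haapasalo \cite{H}, see also \cite{HKMU},
reduced the problem to a $4\times4$ matrix inequality in three unknowns, which
are not eliminated. An exact threshold for a one-parameter family of this kind
is found in \cite{GLSW}. Girard, Pl\'avala and Sikora \cite{GPS} point out the
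lack of closed criteria for two different qubit channels. In general dimension,
Fraser \cite{F} gives an infinite complete family of operator inequalities, and
Lauritzen and Zwiernik \cite{LZ} study extensions that are Markov chains.

\section{Linear Conditions for the Existence of an Extension}

We write $\langle A,X\rangle=\tr A^TX$ and $|A|^2=\langle A,A\rangle$. The
adjugate of $X$ is $\adj X$, and $\cof X=(\adj X)^T$. When $i,j,k$ occur together
they are a permutation of $1,2,3$.

Local unitaries multiply $A$ on the left and right by rotations. Hence, if $A$
has signed singular values $t_i$, the eigenvalues of $\frac14(1+[A])$ are
\[
\pi_0=\tfrac14(1+t_1+t_2+t_3)\ ,\qquad \pi_i=\tfrac14(1+t_i-t_j-t_k)\ .
\]
The matrices $\frac14(1+[R])$, $R\in SO(3)$, are pure states, and they include a
complete set of eigenprojections of $[A]$. Therefore
\begin{align}
\lambda_{\min}([A])&=\min_{R\in SO(3)}\langle A,R\rangle=-(t_1+t_2-t_3)\ ,
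\label{least}\\
\det(c+[A])&=(c^2-|A|^2)^2+8ca-4\tr\adj M\ .\label{det}
\end{align}

Let $\cE$ be the set of $(A,B)$ for which \eqref{pair} has a common extension.
It is compact and convex, and the origin is an interior point. We first find a
complete set of linear inequalities for it. As in \cite{CJKLZ}, the point is to
look at degenerate ground states. We also use time reversal, which was applied
to three-qubit marginals in \cite{BSS}.

\begin{thm}\label{linear}
$(A,B)\in\cE$ if and only if
\begin{equation}\label{wit}
1+\langle A,\cof X\rangle+\langle B,\cof Y\rangle\geq0
\end{equation}
for all real $3\times3$ matrices $X,Y$ with $X^TX+Y^TY=1$.
\end{thm}

\begin{proof}
Let $\theta$ be the antiunitary operator on $\cH_1\otimes\cH_2\otimes\cH_3$ that
reverses every Pauli matrix. Averaging a density matrix with its time reverse
removes the one-body terms and keeps the two-body terms. Thus $\cE$ is the set of
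pairs of correlation matrices of {\em all} three-qubit density matrices, and the
minimum over $\cE$ of $\langle A,P\rangle+\langle B,Q\rangle$ is the least
eigenvalue of
\[
K=[P]_{12}+[Q]_{32}\ .
\]
Let $\cK$ be the compact convex set of $(P,Q)$ with $K\geq-1$. By the separation
theorem, $(A,B)\in\cE$ if and only if
$1+\langle A,P\rangle+\langle B,Q\rangle\geq0$ on $\cK$. We show that the pairs
$(\cof X,\cof Y)$ lie in $\cK$ and include all its extreme points.

Put $\nu=|P|^2+|Q|^2$ and $G=P^TP-Q^TQ$. The Pauli relations give
\begin{align*}
K^2&=\nu+2[\cof P]_{12}+2[\cof Q]_{32}-2[PQ^T]_{13}\ ,\\
K^3&=6(\det P+\det Q)+[P(\nu+2|P|^2-2G)]_{12}+[Q(\nu+2|Q|^2+2G)]_{32}\\
&\qquad-2[(\cof P)Q^T+P(\cof Q)^T]_{13}\ .
\end{align*}
Define $z=(\nu-1)/2$, $U=|P|^2-z-G$ and $V=|Q|^2-z+G$, so that $U+V=1$.
Comparing coefficients, we find that
\begin{equation}\label{minpoly}
(K+1)\bigl((K-1)^2-4z\bigr)=0
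\end{equation}
if and only if
\begin{equation}\label{eqs}
PU=\cof P\ ,\qquad QV=\cof Q\ ,\qquad \det P+\det Q=z\ .
\end{equation}
(The equation for the $13$ terms follows from the first two, since $U+V=1$.)
We also note that for any symmetric $U$, and $V=1-U$,
\begin{equation}\label{uv}
\adj U-\adj V=\tr U-1-U\ ,\qquad \det U+\det V=1-\tr U+\tr\adj U\ .
\end{equation}

Let $P=\cof X$ and $Q=\cof Y$ with $X^TX+Y^TY=1$. Then $P^TP=\adj(X^TX)$ and
$Q^TQ=\adj(Y^TY)$. From \eqref{uv} we get $U=X^TX$, $V=Y^TY$ and
$z=\det U+\det V\in[0,1]$. Since $\cof\cof X=(\det X)X$, the equations
\eqref{eqs} hold. The spectrum of $K$ therefore lies in $\{-1,1\pm2\sqrt z\}$,
and $(P,Q)\in\cK$.

Conversely, let $(P,Q)$ be an extreme point of $\cK$. Since $K$ commutes with
$\theta$ and $\theta^2=-1$, its eigenvalues have even multiplicity. The kernel of
$K+1$ is not trivial. Suppose that it is spanned by $\psi$ and $\theta\psi$. The
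condition $K'\psi=0$ imposes $16$ real equations on the $18$ entries of
$(P',Q')$, so it has a nonzero solution. Then also $K'\theta\psi=0$, so
$K\pm\varepsilon K'\geq-1$ for small $\varepsilon$, contrary to extremality.
Thus $-1$ has multiplicity at least four. As $\Tr K=0$ and $\Tr K^2=8\nu$, the
other four eigenvalues are $1\pm2\sqrt z$, each twice. Hence $0\leq z\leq1$, and
\eqref{minpoly} and \eqref{eqs} hold.

The definition of $U$ gives $\tr U=|P|^2+1-z$, so $G=\adj U-\adj V$ by
\eqref{uv}. Put
\[
E=P^TP-\adj U=Q^TQ-\adj V\ .
\]
By \eqref{eqs}, $EU=\det P-\det U$ and $EV=\det Q-\det V$. Adding these shows that
$E$ is a scalar, and so $E=0$ unless $U$ is a scalar $u$. In the latter case one
of $P,Q$ is nonzero, say $P$. Then $P^TP$ is a scalar $m>0$ with
$mu=\det P=\pm m^{3/2}$, so $m=u^2$ and again $E=0$.

Since $\adj U=P^TP\geq0$, the matrix $U$ is semidefinite. If $U\leq0$ and
$U\neq0$, then $z=\det U+\det V>1$ by \eqref{uv}, which is false. So $U\geq0$,
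and likewise $V\geq0$. Finally $\det P=\det U\geq0$, so $P=R(\adj U)^{1/2}$ with
$R\in SO(3)$. Thus $P=\cof X$ with $X=RU^{1/2}$, and $Y$ is obtained from $V$ in
the same way.
\end{proof}

For a symmetric matrix $D$ define
\[
h_A(D)=\sup\bigl\{-\langle A,\cof X\rangle-c\ :\ c\in\R,\ X^TX=D+c\bigr\}\ .
\]
Since $\cof X$ is quadratic in $X$, Theorem~\ref{linear} says that
\begin{equation}\label{hform}
(A,B)\in\cE\quad\Longleftrightarrow\quad
h_A(-D)+h_B(D)\leq0\ \ \hbox{for all symmetric }D\ .
\end{equation}

\section{A Geometric Condition for the Existence of an Extension}

In this section we attach a convex body to each of the two marginals, and show
that \eqref{hform} is a statement about the relative position of these bodies.

Suppose that $\rho_{12}=\frac14(1+[A])$ is a density matrix. From \eqref{det} we
obtain
\begin{equation}\label{cubic}
\det(M+r)-(a+r)^2=r(r-r_+)(r-r_-)\ .
\end{equation}
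Expressing the $t_i$ through the eigenvalues $\pi_0,\dots,\pi_3$ gives
\begin{equation}\label{dual}
t_i^2+r_+=4\bigl(\sqrt{\pi_0\pi_i}+\sqrt{\pi_j\pi_k}\bigr)^2\ ,\qquad
a+r_+=8\Tr\adj\rho_{12}+8\sqrt{\det\rho_{12}}\ .
\end{equation}
Thus $M+r_+\geq0$ and $a+r_+\geq0$, strictly so if $\rho_{12}>0$. By
\eqref{cubic}, the matrix $A^\vee=(M+r_+)^{1/2}$ has determinant $a+r_+$. The
next lemma is Cerf's Pauli cloning machine \cite{C} in our notation.

\begin{lm}\label{cerf}
$(A,A^\vee)\in\cE$.
\end{lm}

\begin{proof}
We may assume that $A=\diag(t_1,t_2,t_3)$. Add a fourth qubit, and let $\Psi_0$
be the product of the singlets on $12$ and on $34$. Put
$\Psi_i=\sigma_i^{(1)}\sigma_i^{(3)}\Psi_0$ and
$\Psi=\sum_{g=0}^3\sqrt{\pi_g}\,\Psi_g$. The $12$ marginal of $\Psi$ is
$\rho_{12}$. Since $\Psi$ is invariant under each $\sigma_i^{\otimes4}$, its $23$
marginal has the form \eqref{pair} with $B$ diagonal. The operator
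$-\sigma_i^{(2)}\sigma_i^{(3)}$ exchanges $\Psi_0$ with $\Psi_i$, and $\Psi_j$
with $\Psi_k$. Hence $B_{ii}=2(\sqrt{\pi_0\pi_i}+\sqrt{\pi_j\pi_k})$, and
$B=A^\vee$.
\end{proof}

For a symmetric matrix $\Lambda$ we write $W=4\adj\Lambda$ and define
\[
q_{A,\Lambda}(X)=\tr(\Lambda X^TX)+\langle A,\cof X\rangle\ ,\qquad
\phi_A(\Lambda)=4\det\Lambda-\tr(M\Lambda)+a\ .
\]
The first is a quadratic form in $X$. The second has gradient $W-M$.

\begin{lm}\label{normal}
Let $A$ be any real $3\times3$ matrix and let $\Lambda>0$.

\smallskip\noindent
{\rm (i)} $q_{A,\Lambda}\geq0$ if and only if $W\geq M$ and
$\phi_A(\Lambda)\geq0$. In that case $q_{A,\Lambda}$ is positive definite if and
only if $\phi_A(\Lambda)>0$.

\smallskip\noindent
{\rm (ii)} If $\phi_A(\Lambda)>0$, then $W-M$ is invertible.

\smallskip\noindent
{\rm (iii)} If $\phi_A(\Lambda)=0$, there is an $X$ with $X^TX=\pm(W-M)$ and
$q_{A,\Lambda}(X)=0$.
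\end{lm}

\begin{proof}
We have $\Lambda=\omega W^{-1}$ with $\omega=\frac12\sqrt{\det W}$. Write
$AW^{-1/2}=R\diag(\tau_1,\tau_2,\tau_3)R'$ and $X=R\,\Xi R'W^{1/2}$, with
$R,R'\in SO(3)$. Let $x$ be the vector of diagonal entries of $\Xi$, and let $T$
be the symmetric matrix with $T_{ii}=1$ and $T_{jk}=\tau_i$. Then
\[
\omega^{-1}q_{A,\Lambda}(X)=x^TTx+
\sum_{j<k}\bigl(\Xi_{jk}^2+\Xi_{kj}^2-2\tau_i\Xi_{jk}\Xi_{kj}\bigr)\ ,\qquad
\omega^{-1}\phi_A(\Lambda)=\det T\ .
\]
The matrix $W-M$ is congruent to $\diag(1-\tau_i^2)$, and
\[
(1-\tau_j^2)(1-\tau_k^2)=\det T+(\tau_i-\tau_j\tau_k)^2\ .
\]
This gives (ii), and (i) follows by looking at the principal minors of $T$. If
$\det T=0$, then $\adj T=\pm xx^T$ for a vector $x$ with $Tx=0$. The diagonal
entries give $x_i^2=\pm(1-\tau_i^2)$, and $\Xi=\diag(x_1,x_2,x_3)$ proves (iii).
\end{proof}

Call $A$ {\em generic} if $\rho_{12}>0$, $a\neq0$ and $\tr\adj M\neq2a$. Then the
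roots of \eqref{cubic} are distinct. Let $r_1<r_2$ be the two largest. If
$r_+>0$, then $r_1\geq0$ and $r_2=r_+$. If $r_+<0$, then $r_1=r_+$ and $r_2=0$.
In both cases $M+r>0$ on $[r_1,r_2]$. On this interval
$(a+r)^2\geq\det(M+r)>0$, and hence $a+r>0$ by \eqref{dual}.

Let $\cT$ be the affine space of symmetric matrices of trace one. The
restriction of $\phi_A$ to $\cT$ does not change when $(M,a)$ is replaced by
$(M+r,a+r)$. For generic $A$ with $r_+>0$ define the {\em oval} of $A$ by
\[
\cO_A=\{\Lambda\in\cT\ :\ q_{A,\Lambda}\geq0\}\ .
\]
Now let $A$ be generic with $r_+<0$. By Lemma~\ref{cerf}, $A^\vee$ defines a
density matrix, and its cubic \eqref{cubic} is a translate of that of $A$. So
$A^\vee$ is generic and $r_+(A^\vee)=-r_+>0$. In this case we put
$\cO_A=\cO_{A^\vee}$.

\begin{lm}\label{oval}
Let $A$ be generic. Then $\cO_A$ is a compact convex set of positive definite
matrices, with nonempty interior in $\cT$, and
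\begin{equation}\label{sandwich}
M+r_1\leq W\leq M+r_2\qquad\hbox{on }\cO_A\ .
\end{equation}
The function $\phi_A$ is positive in the interior and vanishes on the boundary.
At a boundary point $W-M$ is not a scalar, and the boundary is smooth with inward
normal $W-M$, modulo scalars. Finally,
\begin{equation}\label{support}
h_A(D)=\min_{\Lambda\in\cO_A}\tr\Lambda D\ \ \hbox{if }r_+>0\ ,\qquad
h_A(D)=\max_{\Lambda\in\cO_A}\tr\Lambda D\ \ \hbox{if }r_+<0\ .
\end{equation}
\end{lm}

\begin{proof}
Suppose first that $r_+>0$, and let $\Lambda\in\cO_A$. Taking $X$ of rank one
shows that $\Lambda\geq0$, so the closed convex set $\cO_A$ is compact. If
$\Lambda v=0$ with $v\neq0$, then
\[
q_{A,\Lambda}(xv^T+\varepsilon yw^T)
=\varepsilon\,(x\times y)\cdot A(v\times w)+O(\varepsilon^2)\ ,
\]
which takes negative values because $A$ is invertible. Hence $\Lambda>0$.

Let $f(r)=a+r-\sqrt{\det(M+r)}$. If $M+r>0$, the positive matrix $\Lambda$ with
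$W=M+r$ is $\frac12\sqrt{\det(M+r)}\,(M+r)^{-1}$, and it satisfies
\[
\tr\Lambda=1-f'(r)\ ,\qquad \phi_A(\Lambda)=f(r)-rf'(r)\ .
\]
Now $f$ vanishes at $r_1$ and $r_2$ and is positive between them. At a critical
point $r_*\in(r_1,r_2)$ we get a matrix $\Lambda_*\in\cO_A$ with
$\phi_A(\Lambda_*)>0$. By Lemma~\ref{normal}(i), all points of $\cO_A$ with
$\phi_A>0$ are interior. At a point of $\cO_A$ with $\phi_A=0$ we cannot have
$W=M+r$, since $r$ would be a double root of \eqref{cubic}. So the gradient of
$\phi_A$ along $\cT$ does not vanish there, and the point is on the boundary.
Near it, $\{\phi_A>0\}$ is connected, meets $\cO_A$ and contains no boundary
point. Thus $\cO_A$ coincides locally with $\{\phi_A\geq0\}$.

For $r=r_1$ and $r=r_2$ the matrix $(M+r)^{1/2}$ has determinant $a+r$, so it has
the same function $\phi$ on $\cT$ as $A$. By Lemma~\ref{normal}(ii), $W-M-r$ is
invertible throughout the interior of $\cO_A$. It therefore keeps the sign that
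it has at $\Lambda_*$, which proves \eqref{sandwich}.

The definitions give $h_A(D)\leq\tr\Lambda D$ for all $\Lambda\in\cO_A$. At a
boundary point that minimizes $\tr\Lambda D$ we have $D+c=\kappa(W-M)$, for some
$c\in\R$ and $\kappa\geq0$. By Lemma~\ref{normal}(iii) there is an $X$ with
$X^TX=D+c$ and $q_{A,\Lambda}(X)=0$. This $X$ gives equality.

Now let $r_+<0$. Everything except \eqref{support} follows from the previous
case applied to $A^\vee$. In particular $W\leq M$ on $\cO_A$. At a boundary point
that maximizes $\tr\Lambda D$ we have $D+c=\kappa(M-W)$ with $\kappa\geq0$, and
Lemma~\ref{normal}(iii) gives $h_A(D)\geq\max\tr\Lambda D$. On the other hand,
Lemma~\ref{cerf} and \eqref{hform} give
$h_A(D)\leq-h_{A^\vee}(-D)=\max\tr\Lambda D$.
\end{proof}

\begin{thm}\label{geom}
Let $A$ and $B$ be generic.

\smallskip\noindent
{\rm (i)} If $r_+(A)>0$ and $r_+(B)>0$, then $(A,B)\in\cE$ if and only if
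$\cO_A\cap\cO_B\neq\emptyset$.

\smallskip\noindent
{\rm (ii)} If $r_+(A)>0>r_+(B)$, then $(A,B)\in\cE$ if and only if
$\cO_B\subset\cO_A$.

\smallskip\noindent
{\rm (iii)} If $r_+(A)<0$ and $r_+(B)<0$, then $(A,B)\notin\cE$.
\end{thm}

\begin{proof}
Insert \eqref{support} into \eqref{hform}. In the three cases, the condition is
that every linear function satisfy $\min_{\cO_B}\leq\max_{\cO_A}$,
$\max_{\cO_B}\leq\max_{\cO_A}$, or $\max_{\cO_B}\leq\min_{\cO_A}$, respectively.
By the separation theorem the first two are the stated conditions. The third,
applied to $D$ and $-D$, forces both ovals to be single points, which they are
not.
\end{proof}

\section{A Necessary and Sufficient Condition in Closed Form}

The ovals lie in a five-dimensional space, but the cubics that bound them differ
only by the affine function
\begin{equation}\label{ell}
\ell(\Lambda)=\phi_A(\Lambda)-\phi_B(\Lambda)=a-b-\tr\Lambda(M-N)\ .
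\end{equation}
This is what reduces the problem to one real variable.

Let $\beta(p)$ and $\alpha(p)$ denote the left and right sides of the arcsine
inequality in \eqref{crit}. If $r_+(A)\geq0$ and $p>r_+(A)$, then
$0<\alpha(p)<\pi/2$ by \eqref{cubic} and \eqref{dual}. The angle $\beta(p)$ is
defined when $M+p>0$ and $\epsilon_1\leq1$, the latter meaning $N\leq M+p$. It
satisfies $\beta(p)\geq\arcsin\epsilon_1$, and
\begin{equation}\label{sine}
\max\bigl\{b-\langle B,\cof Y\rangle\ :\ Y^TY=M+p-N\bigr\}
=\sqrt{\det(M+p)}\,\sin\beta(p)\ .
\end{equation}
To see \eqref{sine}, multiply $B$ and $Y$ on the right by $(M+p)^{-1/2}$, which
reduces it to the case $M+p=1$. After rotations $B=\diag(\epsilon_i)$, and
$Y=\pm R\diag(c_i)$ with $c_i=\sqrt{1-\epsilon_i^2}$ and $R\in SO(3)$. By
\eqref{least} the maximum is
$\epsilon_1\epsilon_2\epsilon_3+\epsilon_1c_2c_3+c_1\epsilon_2c_3-c_1c_2\epsilon_3
=\sin\beta(p)$.

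\begin{lm}\label{branch}
Let $r_+(A)\geq0$, and let $B$ be any real $3\times3$ matrix. Suppose that
$\sin\beta(p)\leq\sin\alpha(p)$ whenever $p>r_+(A)$ and $N\leq M+p$. Then
\eqref{crit} holds for all $p>r_+(A)$. This is the case, in particular, if
$h_B(M-N)\leq a-b$.
\end{lm}

\begin{proof}
The values of $p$ in question form a half-line that is closed in
$(r_+(A),\infty)$. On it $\beta$ is continuous, tends to $0$ at infinity, and
satisfies $\sin\beta<1$. Hence $\beta<\pi/2$, and so $\beta\leq\alpha$ and
$\epsilon_1<1$. The half-line is therefore also open, and it is all of
$(r_+(A),\infty)$. The last statement follows from \eqref{sine}.
\end{proof}

Let $\cG$ be the set of pairs with $\rho_{12}>0$, $\rho_{23}>0$ and $r_+(A)>0$
for which \eqref{crit} holds with strict inequalities for all $p\geq r_+(A)$.

\begin{lm}\label{scale}
The set $\cG$ is open. If \eqref{pair} is a pair of density matrices with
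$r_+(A)\geq0$ that satisfies \eqref{crit} for all $p>r_+(A)$, then
$(sA,sB)\in\cG$ for $0<s<1$.
\end{lm}

\begin{proof}
As $p\to\infty$, $\sqrt p\,(\alpha(p)-\beta(p))$ tends to
$4\lambda_{\min}(\rho_{23})$, locally uniformly in $(A,B)$. Openness follows by
compactness. Since $\frac14(1+[sA])\geq s\rho_{12}$, we have
\begin{equation}\label{rscale}
r_+(sA)\geq s^2r_+(A)+\tfrac12(1-s^2)\ .
\end{equation}
So $s^2p\geq r_+(sA)$ implies $p>r_+(A)\geq0$. Replacing $(A,B,p)$ by
$(sA,sB,s^2p)$ leaves the $\epsilon_i$ unchanged, and replaces $a+p$ in
\eqref{crit} by the larger number $a+p/s$.
\end{proof}

\begin{thm}\label{main}
Let $\rho_{12}$ and $\rho_{23}$ be density matrices of the form \eqref{pair}. If
$r_+(A)<0$ and $r_+(B)<0$, they have no common extension. If $r_+(A)\geq0$, they
have a common extension if and only if \eqref{crit} holds for all $p>r_+(A)$.
\end{thm}

\begin{proof}
{\em Necessity.} Let $(A,B)\in\cE$. For $0<s<1$ the pair $(sA,sB)$ is interior to
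$\cE$, so $(A,B)$ is a limit of generic pairs in $\cE$. The first statement now
follows from Theorem~\ref{geom}(iii). If $r_+(A)\geq0$, then by \eqref{rscale}
the approximating pairs can be chosen with $r_+(A)>0$. For fixed $p$,
\eqref{crit} passes to the limit. We may therefore assume that $A$ and $B$ are
generic and that $r_+(A)>0$.

If $r_+(B)<0$, then $\cO_B\subset\cO_A$. The affine function $\ell$ equals
$\phi_A\geq0$ on the boundary of $\cO_B$, so it is nonnegative on $\cO_B$. By
\eqref{support} this says that $h_B(M-N)\leq a-b$, and Lemma~\ref{branch}
applies.

If $r_+(B)>0$, choose $\Lambda\in\cO_A\cap\cO_B$. Let $s\geq1$ be the largest
number with $q_{sB,\Lambda}\geq0$. Then $\phi_{sB}(\Lambda)=0$ by
Lemma~\ref{normal}(i), and
\[
h_{sB}(M-s^2N)\leq\tr\Lambda(M-s^2N)=a-s^3b-\phi_A(\Lambda)\leq a-s^3b\ .
\]
By Lemma~\ref{branch}, \eqref{crit} holds for $(A,sB)$. Because
$\epsilon_2\geq|\epsilon_3|$, the angle $\beta(p)$ does not increase when $sB$ is
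scaled down to $B$. So \eqref{crit} holds for $(A,B)$.

\smallskip
{\em Sufficiency.} Suppose that \eqref{crit} holds for a pair outside $\cE$. By
Lemma~\ref{scale}, some multiple of it lies in $\cG\cap\partial\cE$. We show that
this set is empty.

Assume that $(A,B)\in\cG\cap\partial\cE$. We first move to a generic pair in the
same set. Since $\cG$ is open, a small perturbation followed by a rescaling makes
$A$ and $B$ invertible. The pairs $(A,0)$ and $(0,B)$ have positive definite
product extensions, so they are interior to $\cE$. By convexity, for $u$ near $1$
there is a unique $v(u)>0$ with $(uA,v(u)B)\in\partial\cE$, and $u\mapsto v(u)$ is
continuous and injective. Near $1$, at most one $u$ makes $uA$ non-generic, and
at most one $v$ makes $vB$ non-generic. We may thus assume that $A$ and $B$ are
generic.

The two ovals must now touch. Suppose that $r_+(B)>0$. The ovals meet, but they
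have no common interior point. Indeed, at such a point both quadratic forms would
be positive definite, and all nearby pairs would lie in $\cE$. So there is a
common boundary point $\Lambda$ at which the inward normals are opposite. Suppose
instead that $r_+(B)<0$. Then $\cO_B\subset\cO_A$. If $\cO_B$ were inside the
interior of $\cO_A$, compactness would give the same for all nearby pairs. So
there is a common boundary point $\Lambda$ at which the inward normals have the
same direction.

In both cases there are real numbers $p$ and $\kappa\neq0$ such that
\begin{equation}\label{touch}
N-W=\kappa\,(M+p-W)\ .
\end{equation}
In the first case $\kappa<0$, and $N\leq W$ by \eqref{sandwich}. In the second
case $\kappa>0$ and $N\geq W$. Moreover, in the second case $\ell$ is nonnegative
on $\cO_B$ and vanishes at $\Lambda$. Its gradient $N-M$ equals $(1-\kappa)(W-M)$
modulo scalars, and so $\kappa\leq1$. In either case, then,
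\[
M+p\geq W\ ,\qquad M+p-N=(1-\kappa)(M+p-W)\geq0\ .
\]
By \eqref{touch} and Lemma~\ref{normal}(iii), there is a $Y$ with $Y^TY=M+p-N$
and $q_{B,\Lambda}(Y)=0$. Since $\ell(\Lambda)=0$,
\[
b-\langle B,\cof Y\rangle=b+p+\tr\Lambda(M-N)=a+p\ ,
\]
and \eqref{sine} gives
\begin{equation}\label{contra}
\sqrt{\det(M+p)}\,\sin\beta(p)\geq a+p\ .
\end{equation}
Let $r_1<r_2=r_+(A)$ be the two largest roots of \eqref{cubic} for $A$. We have
$r_1\leq W-M\leq p$, and $W-M$ is not a scalar. Hence $p>r_1$ and $a+p>0$. By
\eqref{contra} the cubic is nonnegative at $p$, so $p\geq r_+(A)$. But then
\eqref{contra} contradicts the strict inequality $\beta(p)<\alpha(p)$ in the
definition of $\cG$.
\end{proof}

The criterion has a purely algebraic form. Put $Z=M+p-N$ and $c=a+p-b$, and define
\[
\Delta(p)=\bigl(c^2-\tr(N\adj Z)\bigr)^2+4\det Z\,\bigl(2bc-\tr(Z\adj N)\bigr)\ .
\]
This is a polynomial in $p$ of degree at most four.

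\begin{cl}\label{quartic}
Let $\rho_{12}$ and $\rho_{23}$ in \eqref{pair} be positive definite, and label
them so that $r_+(A)\geq r_+(B)$. They have a positive definite common extension
if and only if $r_+(A)>0$ and $\Delta$ has no zero in $[r_+(A),\infty)$.
\end{cl}

\begin{proof}
A positive definite extension exists exactly when $(A,B)$ is interior to $\cE$.
An interior point has the form $(sA',sB')$ with $(A',B')\in\cE$ and $s<1$
arbitrarily close to $1$. By Theorem~\ref{main} and \eqref{rscale} it has
$r_+(A)>0$, and then it lies in $\cG$ by Lemma~\ref{scale}. Conversely, $\cG$ is
an open subset of $\cE$. So we must show that the stated condition describes
$\cG$.

When $Z\geq0$, \eqref{det} shows that $\Delta(p)$ is the determinant of
$c+[B(\adj Z)^{1/2}]$. By \eqref{least} and \eqref{sine}, the least eigenvalue of
this matrix is
\[
a+p-\sqrt{\det(M+p)}\,\sin\beta(p)\ .
\]
On $\cG$ it is positive for $p\geq r_+(A)$, so $\Delta(p)>0$ there. Conversely,
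it is positive for large $p$ because $\rho_{23}>0$. If $\Delta$ has no zero in
$[r_+(A),\infty)$, it stays positive on that interval as long as $Z\geq0$. The
argument of Lemma~\ref{branch} then shows that $(A,B)\in\cG$.
\end{proof}

\begin{remark}
If $A=B$, then $h_B(M-N)=h_B(0)=0$, so \eqref{crit} is automatic when
$r_+(A)\geq0$. We recover the criterion of \cite{MRDL,CJKLZ} for these states.
The first statement of Theorem~\ref{main} thus says that, in any pair
\eqref{pair} with a common extension, at least one member has a symmetric
extension. For fixed $p$, \eqref{crit} has the form of the
Tsirelson--Landau--Masanes inequalities for quantum correlations \cite{La,Ma}.
\end{remark}

\begin{remark}
The first paragraph of the proof of Theorem~\ref{linear} shows that the
correlation matrices of {\em any} extendible three-qubit pair lie in $\cE$. The
same is true after conjugating the pair by an invertible operator on $\cH_2$ and
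normalizing. Theorem~\ref{main} therefore gives necessary conditions for all
three-qubit pairs. We do not claim that they are sufficient in general.
\end{remark}

\section{Compatible Pairs with a Classical Third System}

We now allow arbitrary one-qubit marginals, but suppose that $\rho_{23}$ commutes
with $\sigma_3^{(3)}$. Up to a choice of basis, this holds in the examples of
\cite[Section 4]{CLL}. Let $\rho_{12}>0$. After the reduction to
$\rho_2=\frac12$, the pair is
\begin{equation}\label{bitpair}
\rho_{12}=\tfrac14\bigl(1+u\cdot\sigma^{(1)}+[A]_{12}\bigr)\ ,\qquad
\rho_{23}=\tfrac14\bigl(1+(n_0-\vec n\cdot\sigma^{(2)})\,\sigma_3^{(3)}\bigr)\ ,
\end{equation}
with $u\in\R^3$ and $n=(n_0,\vec n)\in\R^4$. Extending \eqref{data}, put
\[
\bar r=\tfrac12(1+|u|^2-|A|^2)\ ,\qquad r_\pm=\bar r\pm8\sqrt{\det\rho_{12}}\ .
\]
For $p\geq r_+$ let $d_p=\sqrt{(p-r_+)(p-r_-)}$ and
\[
S_p=\begin{pmatrix}|u|^2-p&u^TA\\ A^Tu&M+p\end{pmatrix},\quad
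\gamma_p=\begin{pmatrix}a+p\\-(\adj A)u\end{pmatrix},\quad
\xi_p=(a+p)^2-p|u|^2-|(\adj A)u|^2 .
\]

\begin{thm}\label{bit}
The density matrices \eqref{bitpair}, with $\rho_{12}>0$, have a common extension
if and only if, for all $p>r_+$ with $p\neq0$,
\begin{equation}\label{bitcrit}
d_p\,|n\cdot\gamma_p|\leq\xi_p\qquad{\rm and}\qquad
2d_p\,|n\cdot\gamma_p|\leq\xi_p+\frac{n^T(\adj S_p)n-(n\cdot\gamma_p)^2}{p}\ .
\end{equation}
\end{thm}

\begin{proof}
Write $\rho=\rho_{12}$. An extension may be taken to commute with
$\sigma_3^{(3)}$. It then has the form
$\frac12\rho^{1/2}(1+T\sigma_3^{(3)})\rho^{1/2}$, where $-1\leq T\leq1$ on
$\cH_1\otimes\cH_2$. For $x=(x_0,\vec x)\in\R^4$ let
$J=x_0-\vec x\cdot\sigma^{(2)}$ and $\delta=|\vec x|^2-x_0^2$. By the separation
theorem, an extension exists if and only if
\begin{equation}\label{tracenorm}
|n\cdot x|\leq\eta(x):=\Tr|\rho^{1/2}J\rho^{1/2}|\qquad\hbox{for all }x\ .
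\end{equation}
If $\delta\leq0$, then $J$ is semidefinite and \eqref{tracenorm} follows from
$\rho_{23}\geq0$. We shall cut the region $\delta>0$ into quadratic cones, on each
half of which $\eta$ is linear.

Let $K=4\rho-1$ and $\nu=|u|^2+|A|^2$. Then
$K^2=\nu+2[\cof A]_{12}-2(A^Tu)\cdot\sigma^{(2)}$, and Newton's identities and the
Cayley--Hamilton theorem give
\begin{align}
256\det\rho&=(1-\nu)^2+8a-4\tr\adj M-4|A^Tu|^2\ ,\label{detgen}\\
64\adj\rho&=1-2\nu+8a-(1-2\nu)K+K^2-K^3\ .\nonumber
\end{align}
Consequently
\[
L(x):=\Tr\bigl[(\adj\rho)(x_0+\vec x\cdot\sigma^{(2)})\bigr]
=\tfrac1{16}(1-\nu+2a)x_0+\tfrac18\bigl((\adj A)u-A^Tu\bigr)\cdot\vec x\ .
\]
The characteristic polynomial of $\rho J$ is determined by
\[
\Tr\rho J=x_0\ ,\quad 2\Tr(\rho J)^2=x_0^2+|x_0u+A\vec x|^2+\bar r\delta\ ,\quad
\Tr\adj(\rho J)=-\delta L(x)\ ,
\]
and $\det\rho J=\delta^2\det\rho$.

Given $p\geq r_+$, let $\kappa_\pm$ be the positive numbers, in either order, with
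product $\det\rho$ and sum $(p-\bar r)/4$. Then $4|\kappa_+-\kappa_-|=d_p$.
Define $w_p\in\R^4$ by
\[
w_p\cdot x=(p-\bar r)x_0+8L(x)\ ,\qquad\hbox{that is,}\qquad
w_p=\bigl(a+p-|u|^2,\ (\adj A)u-A^Tu\bigr)\ .
\]
Its first component is positive. Comparing coefficients, we see that
\begin{equation}\label{factor}
\det(\lambda-\rho J)=\prod_\pm
\Bigl(\lambda^2-\frac{x_0\pm\eta}{2}\,\lambda+\kappa_\pm\delta\Bigr)
\end{equation}
holds for a real number $\eta$ whenever
\begin{equation}\label{two}
\eta^2=x^TS_px\qquad{\rm and}\qquad4(\kappa_+-\kappa_-)\eta=w_p\cdot x\ ,
\end{equation}
and that the converse is true if $\delta\neq0$.

If $\delta>0$, then $\rho J$ has two positive and two negative eigenvalues.
Grouping them by sign gives \eqref{factor} with $\eta=\eta(x)$ and some
$p\geq r_+$. Hence $x$ lies on the cone
\[
C_p=\bigl\{x\ :\ d_p^2\,x^TS_px=(w_p\cdot x)^2\bigr\}\ .
\]
Since $C_{r_+}$ is a hyperplane, it is enough by continuity to check
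\eqref{tracenorm} on the cones with $p>r_+$. The same grouping gives
$\eta(x)\geq2\sqrt\delta\,(\sqrt{\kappa_+}+\sqrt{\kappa_-})$, so that
\[
x^TS_{r_+}x=\eta(x)^2-4\delta(\sqrt{\kappa_+}-\sqrt{\kappa_-})^2>0\ .
\]
Thus $x^TS_px>0$ whenever $\delta>0$ and $p\geq r_+$.

Conversely, let $p>r_+$ and $0\neq x\in C_p$. Order $\kappa_\pm$ so that
\eqref{two} holds with $\eta=|w_p\cdot x|/d_p$. The second equation in
\eqref{two} can be written as
\[
\kappa_+\frac{x_0-\eta}{2}+\kappa_-\frac{x_0+\eta}{2}=-L(x)\ .
\]
If $J\geq0$, the left side is nonnegative by \eqref{factor}, while the right side
is negative. The case $J\leq0$ is excluded in the same way. So $\delta>0$, each
factor in \eqref{factor} has roots of one sign, and
$\eta(x)=|w_p\cdot x|/d_p>0$.

It follows that $x^TS_px$ has no nonzero root in the hyperplane $w_p^\perp$. This
hyperplane meets the region $\delta>0$, so $S_p$ is positive definite on it.
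Also, $d_p^2\,x^TS_px-(w_p\cdot x)^2$ never vanishes at $x=(1,0)$ for $p>r_+$,
and it is negative there for large $p$, hence for all $p>r_+$. Therefore
\[
E_p=\{x\ :\ w_p\cdot x=d_p,\ x^TS_px=1\}
\]
is a nonempty ellipsoid. It generates $C_p$, and $\eta(x)=1$ on it. So an
extension exists if and only if $|n\cdot x|\leq1$ on $E_p$ for all $p>r_+$. By
continuity we may omit $p=0$.

It remains to compute the maximum. Using \eqref{detgen}, with $A$ diagonal, one
checks that
\[
S_p\gamma_p=-p\,w_p\ ,\qquad w_p\cdot\gamma_p=\xi_p\ ,\qquad
\det S_p=-p\,(\xi_p+p\,d_p^2)\ .
\]
The first component of $\gamma_p$ is positive. If $\xi_p$ vanished, $\gamma_p$
would be a nonzero root of $x^TS_px$ in $w_p^\perp$. Since $\xi_p>0$ for large
$p$, we have $\xi_p>0$ for all $p>r_+$. The decomposition
$\R^4=\R\gamma_p\oplus w_p^\perp$ is orthogonal for $S_p$. Hence $E_p$ consists of
the points $d_p\gamma_p/\xi_p+y$ with $y\in w_p^\perp$ and
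$y^TS_py=1+p\,d_p^2/\xi_p$, and
\[
\max_{x\in E_p}|n\cdot x|=\frac{d_p|n\cdot\gamma_p|}{\xi_p}
+\left[\Bigl(1+\frac{p\,d_p^2}{\xi_p}\Bigr)
\Bigl(n^TS_p^{-1}n+\frac{(n\cdot\gamma_p)^2}{p\,\xi_p}\Bigr)\right]^{1/2}.
\]
Isolating the square root and squaring, we find that this is at most $1$ exactly
when \eqref{bitcrit} holds.
\end{proof}

\begin{remark}
If $\rho_{12}$ is singular, apply the theorem to
$(1-\varepsilon)\rho_{12}+\varepsilon/4$ and
$(1-\varepsilon)\rho_{23}+\varepsilon/4$. By convexity and compactness, the
original pair has an extension if and only if these pairs do for all
$0<\varepsilon<1$.
\end{remark}

\section{Separable Compatible Pairs}

Separable pairs always satisfy the entropy condition of \cite{CLL}, so they show
what the exact criterion adds to it.

In the last example of \cite{CLL}, both density matrices describe perfectly
correlated classical bits. Thus $A=xv^T$ and $B=yw^T$ with unit vectors
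$x,y,v,w$, and $r_+(A)=0$. The first condition in \eqref{crit} becomes
$ww^T\leq vv^T$, which fails unless $w=\pm v$.

For an example in which the arcsine inequality decides, take
\[
A=\diag(t,t,0)\ ,\qquad B=\diag(0,t,t)\ ,\qquad0<t\leq\tfrac12\ .
\]
Each density matrix is an average of two classically correlated ones, and so is
separable. Here $r_+(A)=\frac12(1-2t^2+\sqrt{1-4t^2})\geq t^2$. With
$y=\sqrt{1-t^2/p}$, the inequality $\sin\beta(p)\leq\sin\alpha(p)$ reads
\[
t^2(2-y^2)(1+y)^2\leq1\ .
\]
On $[0,1]$ the polynomial in $y$ is largest at $y=(\sqrt{17}-1)/4$. By
Lemma~\ref{branch}, an extension exists if
\[
t\leq t_c:=\Bigl(\frac{32}{71+17\sqrt{17}}\Bigr)^{1/2}=0.4762\ldots\ .
\]
For $t>t_c$ the maximizing value of $p$ satisfies $p>\frac12>r_+(A)$, so there is
no extension.

\begin{remark}
The value $t_c$ agrees with the threshold that \cite{GLSW} reports for a
one-parameter pair of Pauli channels, and we do not claim it as new. The example
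shows that the parameter $p$ in Theorem~\ref{main} is needed: for $t$ slightly
above $t_c$, the inequality \eqref{crit} holds near both ends of
$(r_+(A),\infty)$ and fails in between.
\end{remark}

\end{document}
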